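\documentclass[aps,pra,reprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathrm{E}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\ar}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\fl}{\mathfrak{L}}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\begin{document}

\title{Optimal Mean-Variance Performance of Quantum Control under Input and Parameter Uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Control fields can be optimized for the expectation and variance of a quantum objective, but existing optimality conditions and search algorithms do not reveal how good the resulting Pareto front can be. In this paper, we bound this front from both sides for an $N$-level system driven by one bounded field of duration $T$, without the rotating wave approximation. For Gaussian dipole uncertainty and resolved transitions, the optimal expected error of population transfer and the optimal variance both scale as $T^{-\min(\kappa,2)+o(1)}$, where $\kappa$ is the least number of uncertain couplings whose removal separates the initial and target states. A second route to the target thus doubles the exponent, while a topological obstruction prevents any gain from a third. For bounded uncertainty in the energies, dipoles and field parameters, and in the absence of multiphoton resonances, both optima lie between $e^{-CT}$ and $e^{-cT/\ln T}$, which improves on the power laws previously proved for scalar control. In addition, we characterize the long-time Pareto front of every observable and gate objective under Gaussian uncertainty and obtain it in closed form for the control of coherence. Together, these results provide global benchmarks for model-based and model-free robust control.
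\end{abstract}
\maketitle

\section{Introduction}
Quantum control uses shaped external fields to steer atoms, molecules and spins toward a prescribed state or gate \cite{brif}. The Hamiltonian on which a design is based is known only through estimates, and the field delivered in the laboratory differs from the one requested. The control objective is therefore a random variable. Building on the pathway analysis of \cite{kc}, Koswara, Bhutoria and Chakrabarti \cite{kbc} expressed the moments of observable and gate objectives through quantum pathways, derived a Pontryagin Maximum Principle for these moments, and sampled the mean-variance Pareto front of a five-level system with genetic algorithms. Risk-averse ensemble control has since been studied for control-affine systems \cite{ss}. Such methods identify candidate optima. They leave open what the optimal moments are, and whether a computed trade-off is intrinsic or can be removed by a longer pulse.

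Several related theories address parts of this question. Ensemble controllability shows that bounded parameter dispersion can be compensated to any accuracy \cite{lk,bcr,cham}. For a qubit with a known resonance and direct phase control, composite pulses suppress amplitude errors exponentially in the sequence length \cite{ylc,lyc}, and the error order of universally robust decoupling sequences has recently been proved \cite{dsl}. Fidelity guarantees in terms of a time-bandwidth product \cite{klr} and minimum times for first-order robustness \cite{bg} are also available. For a single real field without the rotating wave approximation, the rigorous rates of population transfer known to us are power laws \cite{abs,rabs,lbs}. Robin \emph{et al.} \cite{rabs} obtained an infidelity $O(T^{-2+\delta})$, for any $\delta>0$, for two levels with uncertain frequency and coupling. Liang, Boscain and Sigalotti \cite{lbs} obtained $O(T^{-1/3})$ for $N$ levels, and $O(T^{-2/5})$ when two-photon resonances are excluded. These results require the driven coupling to be bounded away from zero. They do not give the optimal moments under the Gaussian dipole uncertainty considered in \cite{kbc}.

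In this paper, we determine the optimal decay exponent of the first two moments of the transfer error under Gaussian uncertainty. For bounded uncertainty, we determine the time needed to reach an error $\delta$ to within a factor $\ln\ln(1/\delta)$. We also find the long-time Pareto front of arbitrary observables and gates. All results are analytical.

The paper is organized as follows: Section \ref{theory} derives bounds that hold for every field and shows which combinations of pathways can be synthesized. Section \ref{design} constructs fields that approach the bounds. Section \ref{results} assembles the three main results, Eqs.~(\ref{mainG}), (\ref{mainB}) and (\ref{mainF}), and applies them to model systems, including that of \cite{kbc}. Section \ref{summary} gives a summary and the remaining open questions.

\section{Theory of Robust Control Limits}
\label{theory}
\subsection{Control Formulation and Sign Symmetry}
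With $\hbar=1$ and Hamiltonian $H_0-\mu\e(t)$, the interaction picture propagator obeys
\begin{equation}
\frac{dU}{dt}=\imath\e(t)\mu_I(t)U,\qquad \mu_I(t)=e^{\imath H_0t}\mu e^{-\imath H_0t},
\label{sch}
\end{equation}
with $U(0)=I$. Here $H_0=\mathrm{diag}(E_1,\dots,E_N)$, and $\mu$ is real symmetric with zero diagonal, so that $U\in SU(N)$. A field is \emph{admissible} if it is real, measurable and bounded by a fixed $A$ on $[0,T]$. Its area is $\ar=\int_0^T|\e|\,dt\le AT$. Finite sums of cosine modes give the same infima below, provided the number and frequencies of the modes are unrestricted, because Fej\'er means converge in $L^1$ and preserve the amplitude bound. The constants $c,C>0$ may change from line to line and never depend on $T$ or on the field.

The allowed transitions are the edges of a connected \emph{coupling graph} on the $N$ levels. We write $x$ for the vector of all couplings $\mu_{kl}$ on its edges. Each edge is either \emph{known}, with a fixed nonzero coupling, or \emph{uncertain}, and $\theta$ denotes the vector of uncertain couplings. Two models are considered:

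(G) $H_0$ is known, and $\theta$ is Gaussian with any mean and any nonsingular covariance. Its density is $\varrho$.

(B) The pair $(H_0,\mu)$, with $H_0$ diagonal, lies in a compact set $\mathcal K$. The uncertain couplings and energies have a joint density that is bounded below on some ball.

The objective is $J=F(U(T))$ for a continuous function $F$. For the transition probability $P=|U_{ji}(T)|^2$, $j\ne i$, the two ends of the high-fidelity part of the Pareto front are
\begin{align}
\mathcal I(T)&=\inf_\e\ (1-\E[P]),\nonumber\\
\mathcal V(T)&=\inf_\e\ \{\var(P):\E[P]\ge1/2\}.
\end{align}
The constraint excludes fields that achieve a low variance by transferring nothing. Since $0\le P\le1$, every field satisfies
\begin{equation}
\var(P)\le\E[(1-P)^2]\le1-\E[P],
\label{varmean}
\end{equation}
so $\mathcal V\le\mathcal I$ whenever $\mathcal I<1/2$.

Let $\D$ be the group of diagonal matrices $D$ with entries $D_k=\pm1$ such that $D_k=D_l$ on every known edge. It acts on the couplings by $\theta_{kl}\mapsto D_kD_l\theta_{kl}$. Conjugating (\ref{sch}) by $D$ shows that every propagator is \emph{covariant}:
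\begin{equation}
U(D\theta)=DU(\theta)D,\qquad D\in\D.
\label{cov}
\end{equation}

A \emph{cut} is a set of levels that contains $i$ but not $j$ and is joined to its complement by uncertain edges only. Let $\kappa$ be the least number of such edges over all cuts. For population transfer we assume that a cut exists, and we set
\begin{equation}
\nu=\min(\kappa,2).
\end{equation}
Let $y\in\mathbb R^\kappa$ be the couplings across a minimal cut, and let $y'$ be the remaining uncertain parameters. Taking $D=-1$ on the cut and $+1$ elsewhere gives
\begin{equation}
U_{ji}(-y,y')=-U_{ji}(y,y').
\label{odd}
\end{equation}
Changing $y$ to $\tilde y$ changes $\mu$ by a block off-diagonal matrix of norm at most $|y-\tilde y|$. Duhamel's formula therefore gives
\begin{equation}
|U_{ji}(y,y')-U_{ji}(\tilde y,y')|\le\ar\,|y-\tilde y|.
\label{lip}
\end{equation}

\subsection{Topological Bound under Gaussian Uncertainty}
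\label{topo}
In model (G), the law of $y$ given $y'$ is Gaussian with mean $\bar y(y')$ and a fixed covariance $\Sigma$. Let $\sigma^2$ be the largest eigenvalue of $\Sigma$, and define
\begin{equation}
\Lambda=\E\left[\exp\left(-\tfrac12\bar y^{T}\Sigma^{-1}\bar y\right)\right]>0.
\end{equation}
We show that for every field and every $0<u\le1$,
\begin{equation}
\Pr(P\le u)\ge\Lambda\left(\frac{u}{u+4\kappa\sigma^2\ar^2}\right)^{\nu/2}.
\label{tail}
\end{equation}

The case $\ar=0$ is trivial. Otherwise fix $y'$, put $y=\Sigma^{1/2}\xi$, and let $\mathcal Z=\{\xi:P\le u\}$. By (\ref{odd}), $\mathcal Z=-\mathcal Z$. By (\ref{lip}), $\mathcal Z$ contains the ball of radius $r=\sqrt u/(\sigma\ar)$ about every zero of $U_{ji}$. Let $\Gamma_\kappa$ be the standard Gaussian measure on $\mathbb R^\kappa$ and $\bar\xi=\Sigma^{-1/2}\bar y$. The symmetry of $\mathcal Z$ gives
\begin{align}
\Pr(\mathcal Z\,|\,y')&=e^{-|\bar\xi|^2/2}\int_{\mathcal Z}\cosh(\bar\xi\cdot\xi)\,d\Gamma_\kappa\nonumber\\
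&\ge e^{-|\bar\xi|^2/2}\,\Gamma_\kappa(\mathcal Z).
\end{align}
It remains to prove $\Gamma_\kappa(\mathcal Z)\ge[r^2/(r^2+4\kappa)]^{\nu/2}$, since averaging over $y'$ then yields (\ref{tail}).

For $\kappa\le2$ we use the zero at the origin. The disc of radius $r$ has $\Gamma_2$-measure $1-e^{-r^2/2}\ge r^2/(r^2+2)$, which settles $\kappa=2$. The square $[-r,r]^2$ contains this disc, so taking a square root settles $\kappa=1$.

For $\kappa\ge3$ we use the Borsuk-Ulam theorem: a continuous odd map from a two-dimensional sphere to $\mathbb R^2$ has a zero \cite{mat}. The amplitude $U_{ji}$ takes values in $\mathbb C=\mathbb R^2$. It therefore vanishes somewhere on every great two-sphere of the sphere $|\xi|=R$. The cap of chordal radius $r$ about this zero covers a fraction
\begin{equation}
\min\left(1,\frac{r^2}{4R^2}\right)\ge\frac{r^2}{r^2+4R^2}
\label{cap}
\end{equation}
of the two-sphere. A uniform point on a uniformly chosen great two-sphere is uniform on $|\xi|=R$. Hence $\mathcal Z$ covers at least the same fraction of that sphere. The right side of (\ref{cap}) is convex in $R^2$, whose mean under $\Gamma_\kappa$ is $\kappa$, and Jensen's inequality completes the proof. This step is an elementary relative of Gromov's waist inequality \cite{gromov}. The Borsuk-Ulam theorem has also been used to rule out certain quantum oracle algorithms \cite{gst}.

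The moments follow from $1-\E[P]=\int_0^1\Pr(P\le u)\,du$ and from $\var(P)\ge u^2\Pr(P\le u)$ at $u=\E[P]/2$:
\begin{align}
1-\E[P]&\ge\frac{\Lambda}{2\,(1+4\kappa\sigma^2\ar^2)^{\nu/2}},\label{lowmean}\\
\var(P)&\ge\frac{\Lambda\,\E[P]^3}{8\,(1+4\kappa\sigma^2\ar^2)^{\nu/2}}.\label{lowvar}
\end{align}
No spectral assumption has been made. The right side of (\ref{tail}) is convex in $\ar^2$. Both bounds therefore hold under any field noise independent of $\theta$, with $\ar^2$ replaced by its mean.

\subsection{Analytic Bound under Bounded Uncertainty}
In model (B) the support need not contain a zero of $U_{ji}$, but analyticity still limits the moments, as in the polynomial method for query complexity \cite{beals}. We show that for $T\ge1$, every admissible field and every constant $P_0\in[1/2,1]$,
\begin{equation}
\E[(P-P_0)^2]\ge e^{-CT}.
\label{lowB}
\end{equation}

Let $(y_*,y'_*)$ be the center of the ball in (B). Choose a closed interval $I_*\subset(0,2)$ about $1$ such that $(\lambda y_*,y'_*)$ lies in the concentric ball of half the radius for $\lambda\in I_*$. With $f(\lambda)=U_{ji}(\lambda y_*,y'_*)$, the function
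\begin{equation}
h(\lambda)=P_0-f(\lambda)\overline{f(\bar\lambda)}
\end{equation}
is entire and equals $P_0-P$ on the real axis. By (\ref{odd}), $h(0)\ge1/2$. By Gr\"onwall's inequality, $|h|\le e^{CT}$ on $|\lambda|\le3$. The two-constants theorem \cite{rans} on this disc, slit along $I_*$, gives
\begin{equation}
\tfrac12\le\Big(\max_{I_*}|h|\Big)^{\varpi}e^{(1-\varpi)CT},
\end{equation}
where $\varpi\in(0,1)$ is the harmonic measure of $I_*$ at $0$. Thus $|P-P_0|\ge e^{-CT}$ at some point of the smaller ball. Since $P$ is Lipschitz in all parameters with constant $CT$, half of this deviation persists on a ball of radius $e^{-C'T}$. Integration gives (\ref{lowB}). Conditioning extends it to independent field noise, provided the amplitude remains bounded and the duration remains $O(T)$.

\subsection{Synthesis of Quantum Pathways}
\label{synth}
We now take $H_0$ as known and regard all entries of $x$ as real indeterminates. Write $\mu_I(t)=\sum_\omega e^{\imath\omega t}\mu_\omega$, where $\mu_{-\omega}=\mu_\omega^\dagger$, and define the real vector spaces
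\begin{align}
\fl_1&=\Big\{\imath\sum_\omega c_\omega\mu_\omega:\ c_{-\omega}=\bar c_\omega\Big\},\nonumber\\
\fl_{m+1}&=\mathrm{span}\,[\fl_1,\fl_m].
\end{align}
An element $X_m\in\fl_m$ is an anti-Hermitian matrix whose entries are homogeneous polynomials of degree $m$ in $x$, that is, a combination of pathways of order $m$. We set $\|X_m\|=\max_{|x|=1}\|X_m(x)\|$. The sum $\fl=\bigoplus_m\fl_m$ is a Lie algebra. Its complexification $\fl_{\mathbb C}$ is generated by the $\mu_\omega$, and $Y-Y^\dagger\in\fl$ for all $Y\in\fl_{\mathbb C}$.

The following property lets us prescribe all pathways up to a given order. It adapts nilpotent motion planning \cite{ls} to the Dyson series.

\emph{For every $M$ there are $\tau$ and $C$ such that the following holds for all $t_0$ and all $a>0$. If $X=X_1+\dots+X_M$ with $X_m\in\fl_m$ and $\|X_m\|\le a^m$, then some field on $[t_0,t_0+\tau]$ with $|\e|\le Ca$ satisfies}
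\begin{equation}
\|U(t_0+\tau,t_0)-e^{X}\|\le C(a|x|)^{M+1}\quad\text{for }a|x|\le1.
\label{S}
\end{equation}

To derive it, discard all terms of degree above $M$. Then $\mathfrak g=\fl_1\oplus\dots\oplus\fl_M$ is a finite-dimensional nilpotent Lie algebra, which we norm by $\max_m\|X_m\|$. The exponential is a diffeomorphism from $\mathfrak g$ onto a group that contains every truncated Dyson series.

First, $\fl_1$ generates $\mathfrak g$. By the standard rank lemma behind the Chow-Rashevskii theorem \cite{abb}, there are $Y_1,\dots,Y_r\in\fl_1$ for which $s\mapsto e^{s_rY_r}\cdots e^{s_1Y_1}$ is a submersion at some point. After appending the inverse factors, we may assume that its value there is $I$. Hence, on a closed ball $\|X\|\le\rho$, we have $e^X=e^{s_r(X)Y_r}\cdots e^{s_1(X)Y_1}$ with $s(X)$ continuous.

Second, each factor is approximated by a resonant pulse. For $Y=\imath\sum c_\omega\mu_\omega$, the function $u_Y=\sum c_\omega e^{-\imath\omega t}$ is real, and $\imath u_Y\mu_I=Y+dZ/dt$ for a bounded trigonometric polynomial $Z$. Apply the field $su_Y/\tau'$ for a time $\tau'$. Then $(I-sZ/\tau')U$ has generator $sY/\tau'+O(\tau'^{-2})$. The truncated propagator is thus $e^{sY}+O(1/\tau')$, uniformly in the starting time and in bounded $s$.

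Third, the remaining error is removed exactly. Concatenate the $r$ pulses with parameters $s(X)$, and let $\Psi(X)$ be the logarithm of the truncated propagator. The map $\Psi$ is continuous. For a sufficiently large fixed $\tau=r\tau'$, it satisfies $\|\Psi(X)-X\|\le\rho/2$ on the ball. If $\|X'\|\le\rho/2$, then $X\mapsto X'+X-\Psi(X)$ maps the ball into itself, and Brouwer's theorem gives an $X$ with $\Psi(X)=X'$. Every such $X'$ is therefore realized through order $M$ by a uniformly bounded field.

Finally, multiplying a field by $\lambda$ multiplies the degree-$m$ part of the logarithm by $\lambda^m$. Given $X$ as in the statement, realize $\sum_m\lambda^{-m}X_m$ with $\lambda=a\max(1,2/\rho)$, and multiply the field by $\lambda$. The Dyson series then agrees with $e^X$ through order $M$. The two remainders are bounded by the terms of degree above $M$ in $\exp(Ca|x|)$ and in $\exp(\sum_{m\le M}(a|x|)^m)$. This proves (\ref{S}).

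To apply (\ref{S}) we need explicit elements of $\fl_{\mathbb C}$. An edge $\{k,l\}$ is \emph{resolved} if $|E_k-E_l|$ is nonzero and is not the frequency of any other edge. The \emph{monomial} $w(x)$ of a walk is the product of the couplings along it. For any walk from $k$ to $l\ne k$ along resolved edges,
\begin{equation}
w(x)\kb lk\in\fl_{\mathbb C}.
\label{walk}
\end{equation}
The proof is by induction on the length. For one edge, the element is some $\mu_\omega$. If the walk visits a level $n\notin\{k,l\}$, split it there and use $[w''\kb ln,w'\kb nk]=w\kb lk$. Otherwise it alternates between $k$ and $l$, and $Y_m=\mu_{kl}^m\kb lk$ obeys $[[Y_1,Y_1^\dagger],Y_m]=2Y_{m+2}$.

\section{Robust Control Design via Pathway Synthesis and Adiabatic Passage}
\label{design}
\subsection{Population Transfer via Pathways in Quadrature}
\label{quad}
Give the uncertain edges capacity one and the known edges infinite capacity. By the max-flow min-cut theorem, there are $\nu$ simple paths from $i$ to $j$ that share no uncertain edge. For such paths, with monomials $w_1$ and $w_2$, define
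\begin{equation}
g=w_1\quad(\nu=1),\qquad g=w_1+\imath w_2\quad(\nu=2).
\end{equation}
The design requires that, for some choice of the paths,
\begin{equation}
Y=g\kb ji+Y'\in\fl_{\mathbb C},
\label{P}
\end{equation}
where $Y'$ has no entries in the rows or columns $i,j$. By (\ref{walk}), this holds with $Y'=0$ if the edges of the paths are resolved.

The factor $\imath$ prevents the two routes from interfering destructively. As a result, in model (G),
\begin{equation}
\E[|g|^{-s}]<\infty\qquad\text{for }0<s<\nu.
\label{neg}
\end{equation}
Indeed, $\varrho$ is bounded by a multiple of a product of centered Gaussian densities. Under such a product, a monomial in distinct uncertain couplings has finite negative moments of all orders below one. This covers $\nu=1$. For $\nu=2$, apply it to $w_1w_2$ and use $|g|^2\ge2|w_1w_2|$.

The amplitude $g$ is converted into nearly complete transfer by the fixed-point search of Yoder, Low and Chuang \cite{ylc}, which we use in the following form. Let $Q(z)=\exp(z\kb ji-\bar z\kb ij)$. For odd $L$ and $0<\delta<1$, there are phases $\phi_1,\dots,\phi_L$, depending only on $L$ and $\delta$, such that
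\begin{equation}
|\langle j|Q(ve^{\imath\phi_L})\cdots Q(ve^{\imath\phi_1})|i\rangle|^2\ge1-\delta^2
\label{ylc}
\end{equation}
for all real $v$ with $L|\sin v|\ge\ln(2/\delta)$. In \cite{ylc} the $L$ factors $Q(\pm v)$ are separated by diagonal phase gates. Moving these gates to the end gives (\ref{ylc}).

Let $n_0$ be the degree of $Y$. Fix $0<\eta<1/n_0$, and choose $M\ge n_0$ with $\eta(M+1)>2$. Set
\begin{equation}
a=T^{-\eta},\qquad b=b_0a^{n_0},\qquad\delta=1/T,
\end{equation}
and let $L$ be the largest odd integer not exceeding $T/\tau$. For a small constant $b_0$, the elements
\begin{equation}
X^{(n)}=b\,(e^{\imath\phi_n}Y-e^{-\imath\phi_n}Y^\dagger),\qquad n=1,\dots,L,
\end{equation}
meet the hypothesis of (\ref{S}). The control field is the concatenation of the corresponding $L$ pulses, followed by zero field until time $T$. It is admissible for large $T$.

Each $e^{X^{(n)}}$ preserves the span of $|i\rangle$ and $|j\rangle$. It acts there as $Q(b|g|e^{\imath\phi_n})$, up to conjugation by a diagonal unitary that does not depend on $n$. Suppose that
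\begin{equation}
|x|\le\ln T,\qquad |g|\ge r_T=CT^{n_0\eta-1}\ln T,
\label{good}
\end{equation}
with $C$ sufficiently large. For large $T$ we then have $b|g|\le1$ and $L\sin(b|g|)\ge\ln(2T)$, so (\ref{ylc}) applies. By (\ref{S}), the accumulated synthesis error is at most $CL(T^{-\eta}\ln T)^{M+1}\le1/T$. Hence $1-P\le4/T^2$ on the event (\ref{good}). Markov's inequality gives
\begin{equation}
1-\E[P]\le\frac4{T^2}+\Pr(|x|>\ln T)+r_T^s\,\E[|g|^{-s}].
\label{upG}
\end{equation}
The Gaussian tail decays faster than any power of $T$. By (\ref{neg}), the exponent $s(1-n_0\eta)$ in the last term can be taken arbitrarily close to $\nu$. A random overall field gain, confined to a compact subset of $(0,\infty)$, only rescales $x$ and changes the constants.

\subsection{Control of Arbitrary Observables and Gates}
\label{gates}
Assume model (G) and that all edges are resolved. We show that covariance is the only constraint on long pulses: \emph{every measurable $V(\theta)\in SU(N)$ satisfying (\ref{cov}) is a limit in probability of propagators of admissible fields.} The argument follows the polynomial approximation strategy of \cite{lk,cham}.

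First, for $X\in\fl$ of degree $n_0$, the map $e^X$ is a uniform limit of propagators on compact sets. To see this, apply (\ref{S}) to $X/n$ with $M=n_0$ and $a=Cn^{-1/n_0}$, and concatenate $n$ such pulses. The total error is $O(n^{-1/n_0})$. Finite products of such limits are again such limits.

Second, let $\mathcal C$ be a compact $\D$-invariant set on which no coupling vanishes. The monomials of closed walks based at a level $l$, including the empty walk, span an algebra of $\D$-invariant functions. This algebra separates the orbits in $\mathcal C$. Indeed, suppose that all these monomials agree at $\theta$ and $\tilde\theta$. For each level $k$ choose a walk from $l$ to $k$, with monomial $w_k$, and put $D_k=w_k(\tilde\theta)/w_k(\theta)$. Since $w_k^2$ and $w_k\mu_{kn}w_n$ are closed-walk monomials, $D_k=\pm1$ and $\tilde\mu_{kn}=D_kD_n\mu_{kn}$ on every edge. Thus $D\in\D$ and $\tilde\theta=D\theta$.

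Now let $k\ne l$, and let $f$ be a real continuous function on $\mathcal C$ with $f(D\theta)=D_kD_lf(\theta)$. Then $f/w_k$ is invariant. By the Stone-Weierstrass theorem, $f$ is a uniform limit of real combinations of monomials of walks from $k$ to $l$. By (\ref{walk}) and the first step, for any $z\in\mathbb C$,
\begin{equation}
\exp\big[f(\theta)\,(z\kb lk-\bar z\kb kl)\big]
\label{rot}
\end{equation}
is a uniform limit of propagators on $\mathcal C$.

Finally, the group $\D/\{\pm I\}$ acts freely on the set where no coupling vanishes, which has full measure. Choose a spanning tree that contains a spanning forest of the known edges. Requiring the uncertain couplings on this tree to be positive defines a fundamental domain. On it, $V$ is approximated in measure by a function that is constant on each of finitely many disjoint compact sets. Each constant value is a finite product of two-level rotations, since these generate $SU(N)$. Let $\mathcal C$ be the union of the images of the compact sets under $\D$. The covariant extension of the approximating function to $\mathcal C$ is then a finite product of factors (\ref{rot}), each with $f=\pm1$ on the images of one compact set and $f=0$ elsewhere. This proves the claim.

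\subsection{Population Transfer via a Double-Exponential Chirp}
\label{chirp}
We turn to model (B), where $H_0$ is also uncertain. Consider an edge $\{p,q\}$ with $E_q>E_p$, and a frequency window $0<\omega_-<\omega_+$. Let $\mathcal N$ be the set of pairs $(l,n)$, $n\in\mathbb Z$, such that some walk from $p$ to $l$ has length congruent to $n$ modulo 2. The edge is \emph{isolated} if there is a window such that, throughout $\mathcal K$,
\begin{gather}
\mu_{pq}\ne0,\qquad\omega_-<E_q-E_p<\omega_+,\nonumber\\
E_l+n\omega\notin\{E_p,\ E_q-\omega\}
\label{N}
\end{gather}
for all $\omega\in[\omega_-,\omega_+]$ and all $(l,n)\in\mathcal N$ other than $(p,0)$ and $(q,-1)$. For two levels, the second line holds whenever $\omega_+\le3\omega_-$. For $N$ levels, it holds for a small enough window and energy uncertainty if no nominal $E_l-E_p$, $l\ne p,q$, is an integer multiple of $E_q-E_p$.

We use the carrier phase $\varphi$ as the independent variable. For a large parameter $B$, let $|\varphi|\le\Phi=B\ln B$ and
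\begin{gather}
s=S(\varphi/B),\qquad S(z)=\frac1{1+e^{-\sinh z}},\nonumber\\
\alpha=\alpha_0s(1-s),\qquad\beta=\frac{1-s}{\omega_-}+\frac s{\omega_+},\nonumber\\
\frac{dt}{d\varphi}=\beta,\qquad\e=\frac\alpha\beta\cos(\varphi+\vartheta_0).
\label{pulse}
\end{gather}
Here $\alpha_0>0$ is small but independent of $B$, and $\vartheta_0$ is arbitrary. The duration is at most $2\Phi/\omega_-$. The double-exponential profile is borrowed from numerical quadrature \cite{tm} and takes the place of the Gevrey switching functions of adiabatic theory \cite{eh}. We show that this pulse exchanges the populations of $p$ and $q$ with error at most $Ce^{-cB}$, uniformly on $\mathcal K$ and in $\vartheta_0$.

In the laboratory frame, the state obeys
\begin{equation}
\imath\frac{d\psi}{d\varphi}=[\beta H_0-\alpha\mu\cos(\varphi+\vartheta_0)]\psi.
\label{lab}
\end{equation}
Following adiabatic Floquet theory \cite{shirley,gj}, introduce
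\begin{equation}
K=-\imath\partial_\vartheta+\beta H_0-\alpha\mu\cos\vartheta
\end{equation}
on the invariant subspace of $L^2(S^1,\mathbb C^N)$ spanned by $|l,n\rangle=e^{\imath n\vartheta}|l\rangle$, $(l,n)\in\mathcal N$. If $\imath\partial_\varphi\Psi=K\Psi$, then $\Psi(\varphi,\varphi+\vartheta_0)$ solves (\ref{lab}) exactly.

\emph{Spectral gap.} At $\alpha=0$ the eigenvalues of $K$ are $\beta E_l+n$. By (\ref{N}) and compactness, those of $|p,0\rangle$ and $|q,-1\rangle$ stay at a distance at least $d>0$ from all others. For $\alpha\|\mu\|\le d/4$, they continue to a pair separated from the rest of the spectrum by $d/2$.

This pair is nondegenerate for small $\alpha>0$. Otherwise it would have a unit eigenvector $v$ orthogonal to $|q,-1\rangle$. Projecting the eigenvalue equation onto the complement of the two basis states shows that $v=v_0|p,0\rangle+O(\alpha)$, with $|v_0|=1-O(\alpha^2)$. Projecting it onto $|q,-1\rangle$ then gives $\alpha(v_0\mu_{pq}/2+O(\alpha))=0$. This is impossible for small $\alpha_0$, since $|\mu_{pq}|$ is bounded below on $\mathcal K$.

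At $s=0$ and $s=1$, where $\alpha=0$, the two eigenvalues differ by $\beta(E_q-E_p)-1$. This is positive at the first end and negative at the second. By compactness, each branch is separated from the remaining spectrum by some $2\gamma>0$ on $[0,1]\times\mathcal K$. The lower branch joins $|p,0\rangle$ to $|q,-1\rangle$, and the upper branch does the reverse. Fix either branch, and denote its projections at $s=0$ and $s=1$ by $\Pi_-$ and $\Pi_+$.

\emph{Analyticity.} For $|\mathrm{Im}\,z|\le1/2$ we have $|S(z)|\le2$. To check this, put $u=\sinh z$. If $|\mathrm{Re}\,u|\le1$, then $|\mathrm{Im}\,u|<\pi/2$ and $|1+e^{-u}|\ge1$. Otherwise $|1+e^{-u}|\ge1-1/e$. By Cauchy's estimate, there is a constant $\rho\le1/4$ such that
\begin{equation}
\|K(\varphi)-K(\varphi_0)\|\le\gamma/4
\end{equation}
for all real $\varphi_0$ and all complex $\varphi$ with $|\varphi-\varphi_0|\le\rho B$.

Consider the circle of radius $\gamma$ about the chosen eigenvalue of $K(\varphi_0)$. On it, every perturbation of $K(\varphi_0)$ of norm at most $\gamma/2$ has a resolvent bounded by $2/\gamma$. The associated Riesz projection has rank one and norm at most 2. It depends on the perturbation with Lipschitz constant $4/\gamma$.

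\emph{Superadiabatic iteration.} We use the iteration of \cite{berry,nenciu}. Starting from $G_0=0$, let $\Pi_m$ be the Riesz projection of $K-\imath G_m$, and set $G_{m+1}=[\Pi_m',\Pi_m]$, where primes denote $d/d\varphi$. Let $\|\cdot\|_m$ be the supremum norm on the disc $|\varphi-\varphi_0|\le\rho B-mh$, with $h=64/\gamma$. Cauchy's estimate gives $\|G_1\|_1\le8/h=\gamma/8$. From
\begin{align}
G_{m+1}-G_m={}&[(\Pi_m-\Pi_{m-1})',\Pi_m]\nonumber\\
&+[\Pi_{m-1}',\Pi_m-\Pi_{m-1}],
\end{align}
it also gives
\begin{align}
\|G_{m+1}-G_m\|_{m+1}&\le\frac8h\|\Pi_m-\Pi_{m-1}\|_m\nonumber\\
&\le\frac12\|G_m-G_{m-1}\|_m.
\label{contr}
\end{align}
By induction, $\|G_m\|_m\le2\|G_1\|_1\le\gamma/4$, so the iteration is well defined up to $m=\lfloor\rho B/h\rfloor-2$. We fix this value of $m$. On the real axis, each $G_m$ is anti-Hermitian. There $\Pi_m$ projects onto the only eigenvalue of $K-\imath G_m$ within $\gamma/4$ of the chosen branch, and so it does not depend on $\varphi_0$.

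Let $\mathcal U(\varphi)$ be the propagator of $K$ starting at $-\Phi$. The identities $\Pi_m'=[G_{m+1},\Pi_m]$ and $[K,\Pi_m]=\imath[G_m,\Pi_m]$ give
\begin{equation}
(\mathcal U^\dagger\Pi_m\mathcal U)'=\mathcal U^\dagger[G_{m+1}-G_m,\Pi_m]\,\mathcal U,
\label{drift}
\end{equation}
whose norm is at most $C2^{-m}$ by (\ref{contr}).

\emph{Endpoints.} On the discs about $\varphi_0=\pm\Phi$, we have $\pm\mathrm{Re}\sinh(\varphi/B)\ge cB$. Hence $s$ is within $Ce^{-cB}$ of its limiting value, and $\Pi_0$ is within $Ce^{-cB}$ of the constant $\Pi_\pm$. On these discs $\|G_1\|_1\le Ce^{-cB}$, and therefore $\|\Pi_m(\pm\Phi)-\Pi_\pm\|\le Ce^{-cB}$. Integrating (\ref{drift}) over an interval of length $2B\ln B$ yields
\begin{equation}
\|(I-\Pi_+)\,\mathcal U(\Phi)\,\Pi_-\|\le Ce^{-cB}.
\end{equation}
The square of this quantity bounds the transfer error averaged over $\vartheta_0$. The error is nonnegative and Lipschitz in $\vartheta_0$ with constant $C\Phi$. Its maximum is thus at most $C(\Phi\times\text{average})^{1/2}$, which is again bounded by $Ce^{-cB}$, with a smaller $c$.

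Suppose now that $i$ and $j$ are joined by a path of isolated edges. Apply one pulse per edge, with $B=cT/\ln T$. The errors in the state add, so for large $T$,
\begin{equation}
\sup_{\mathcal K}\,(1-P)\le e^{-cT/\ln T}.
\label{upB}
\end{equation}

The same estimate covers input noise that is constant during each pulse. The carrier phase $\vartheta_0$ is already arbitrary. A gain and frequency-scale error $\e(t)\mapsto\lambda_1\e(\lambda_2t)$ is equivalent to replacing $(H_0,\mu)$ by $(H_0,\lambda_1\mu)/\lambda_2$. Each pulse may have its own $\lambda_1,\lambda_2$ in a compact subset of $(0,\infty)$, as long as (\ref{N}) holds on the enlarged set.

\section{Results and Discussions}
\label{results}
\subsection{Optimal Moments under Gaussian Dipole Uncertainty}
Equations (\ref{varmean}), (\ref{lowmean}), (\ref{lowvar}) and (\ref{upG}) give the first result. \emph{In model (G), suppose that a cut exists and that (\ref{P}) holds, as it does when all edges are resolved. Then for every $\delta>0$ and all large $T$,}
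\begin{equation}
c\,T^{-\nu}\le\mathcal V(T)\le\mathcal I(T)\le C_\delta\,T^{-\nu+\delta},
\label{mainG}
\end{equation}
\emph{where $\nu=\min(\kappa,2)$.}

One family of fields attains the upper bound for both moments. Its nominal error is at most $4/T^2$ if $g$ is nonzero at the nominal parameters. Trading the mean against the variance can therefore improve neither exponent.

Counting broken routes would suggest the rate $T^{-\kappa}$, since all couplings of a minimal cut are of order $1/T$ with probability of order $T^{-\kappa}$. Equation (\ref{mainG}) shows that this is false for $\kappa\ge3$. Two real pathway amplitudes can be placed in quadrature, but the complex plane has no third direction. Some nonzero combination of the cut couplings is dark for every field.

As an example, the five-level system of \cite{kbc} has energies $(0,0.5,1,1.5,2)$ and nominal couplings $\mu_{14}=1$ and $\mu_{12}=\mu_{13}=\mu_{24}=\mu_{35}=\mu_{45}=2$. Let all six couplings be independent Gaussians of variance $\sigma^2$ about these values, and consider the transfer $1\to4$. The paths $1$--$4$, $1$--$2$--$4$ and $1$--$3$--$5$--$4$ show that $\kappa=3$. Five of the six edges are unresolved, with frequency components
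\begin{align}
\mu_{3/2}&=\mu_{14}\kb41,\nonumber\\
\mu_{1}&=\mu_{13}\kb31+\mu_{24}\kb42+\mu_{35}\kb53,\nonumber\\
\mu_{1/2}&=\mu_{12}\kb21+\mu_{45}\kb54.
\end{align}
Nevertheless, (\ref{P}) holds, because
\begin{align}
\mu_{3/2}+\imath[\mu_1,\mu_{1/2}]={}&(\mu_{14}+\imath\mu_{12}\mu_{24})\kb41\nonumber\\
&-\imath\mu_{24}\mu_{45}\kb52.
\end{align}
Both optimal moments of this system are thus $T^{-2+o(1)}$. The cut $\{1\}$ gives, for every field,
\begin{equation}
1-\E[P]\ge\frac{e^{-9/(2\sigma^2)}}{2\,(1+12\sigma^2\ar^2)}.
\end{equation}

The prefactor is very small when the dipoles are well estimated. The power law then sets in only at very low errors, and the next subsection is the more relevant one. No small prefactor arises for molecules with fixed random orientations in a linearly polarized field. There $\mu$ is linear in a unit vector $\hat n\in\mathbb R^3$. If it couples only states of opposite parity, and $i,j$ have opposite parity, then $U_{ji}$ is odd in $\hat n$. Some orientation is not transferred at all. For uniform $\hat n$ and $\mu_*=\max\|\mu(\hat n)\|$, the cap argument of Section \ref{topo} gives $1-\E[P]\ge1/(8\mu_*^2\ar^2)$ whenever $2\mu_*\ar\ge1$.

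\subsection{Optimal Moments under Bounded Uncertainty and Input Noise}
Taking $P_0=\E[P]$ in (\ref{lowB}) and combining it with (\ref{varmean}) and (\ref{upB}) gives the second result. \emph{In model (B), suppose that a cut exists and that $i$ and $j$ are joined by a path of isolated edges. Then for all large $T$,}
\begin{equation}
e^{-CT}\le\mathcal V(T)\le\mathcal I(T)\le e^{-cT/\ln T}.
\label{mainB}
\end{equation}
\emph{The upper bound also holds for the worst-case error. Both bounds hold in the presence of independent gain, phase and frequency noise of the kind described in Section \ref{chirp}.}

The time needed to reach an error $\delta$ is therefore between $c\ln(1/\delta)$ and $C\ln(1/\delta)\ln\ln(1/\delta)$. The estimates of \cite{rabs,lbs} require a power of $1/\delta$. For two levels, (\ref{N}) holds under the window condition $\omega_+\le3\omega_-$ of \cite{rabs}. The peak amplitude of (\ref{pulse}) also stays fixed as $T$ grows, a regime left open in that work. For $N$ levels, our hypothesis differs from that of \cite{lbs}. We exclude multiphoton resonances involving $p$ or $q$, which they allow, and we allow resonances among the other levels.

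For the five-level system, let each energy be uncertain by up to $0.1$, and use the window $[1.25,1.75]$. Then $E_4-E_1\in[1.3,1.7]$. The distances of $E_2,E_3,E_5$ from $E_1$ and $E_4$ lie in
\[
[0.3,0.7]\cup[0.8,1.2]\cup[1.8,2.2],
\]
which contains no multiple of a frequency in the window. The edge $\{1,4\}$ is thus isolated if $\mu_{14}$ is bounded away from zero. A single pulse then achieves (\ref{upB}) for any bounded uncertainty in the other five dipoles.

\subsection{Pareto Fronts of Observables and Gates}
A continuous $F$ is bounded on $SU(N)$, so convergence in probability implies convergence of all moments. Equation (\ref{cov}) and Section \ref{gates} then give the third result. \emph{In model (G) with all edges resolved, consider the pairs $(\E[J],\var(J))$ attained by admissible fields of arbitrary duration. Their closure equals the closure of the pairs obtained from $J=F(V(\theta))$ with $V$ measurable and covariant. In particular,}
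\begin{equation}
\sup_{T,\e}\E[J]=\int\max_{V\in SU(N)}\frac1{|\D|}\sum_{D\in\D}\varrho(D\theta)F(DVD)\,d\theta.
\label{mainF}
\end{equation}
To obtain (\ref{mainF}), average the integral for $\E[J]$ over $\D$. Then choose nearly maximizing values of $V$ from a finite net on the fundamental domain, and extend them covariantly.

For a gate objective $F=-\|U-W\|^2$, the supremum is zero if $W$ commutes with all of $\D$. Otherwise it is strictly negative, because $\varrho>0$ and no $V$ satisfies $DVD=W$ for all $D$. Such a gate has an error floor that no pulse duration removes.

The whole front is explicit for the coherence $\Theta=\kb ij+\kb ji$ with initial state $|i\rangle$. The objective $J=\langle i|U^\dagger\Theta U|i\rangle$ obeys $|J|\le1$ and $J(D\theta)=D_iD_jJ(\theta)$. Every measurable function with these properties arises from the covariant map $V=Q(\frac12\arcsin J)$. Define
\begin{equation}
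\chi(\theta)=\frac{\sum_DD_iD_j\,\varrho(D\theta)}{\sum_D\varrho(D\theta)}.
\end{equation}
Averaging over $\D$ gives $\E[J]=\E[\chi J]$. Pointwise minimization of $J^2-2\lambda\chi J$ then shows that the least variance at a given nonnegative mean is attained by
\begin{equation}
J_\lambda=\max\{-1,\min(1,\lambda\chi)\},\qquad\lambda\ge0.
\label{front}
\end{equation}
The mean increases continuously from $0$ to $\E[|\chi|]$. The least variance increases with it, since scaling $J$ down preserves the constraints. Thus (\ref{front}) traces the long-time Pareto front. For $\lambda\le1$ it is the parabola
\begin{equation}
\var(J)=\left(\frac1{\E[\chi^2]}-1\right)\E[J]^2,
\end{equation}
which has the form of the uncertainty relations derived from fluctuation theorems \cite{hv}.

For two levels and a coupling of mean $\bar\theta\ne0$ and variance $\sigma^2$, we have $\chi=\tanh(\bar\theta\theta/\sigma^2)$ and $\sup\E[J]=\mathrm{erf}(|\bar\theta|/(\sqrt2\sigma))$. The mean-variance trade-off for coherence is therefore permanent, whereas that for population transfer disappears at the rate (\ref{mainG}).

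\section{Summary and Outlook}
\label{summary}
We have bounded the globally optimal moments of quantum control objectives and constructed fields that approach the bounds. Under Gaussian dipole uncertainty, the decay exponent for population transfer is set by a minimum cut of the coupling graph and is capped at two by topology. Under bounded parameter uncertainty and quasi-static input noise, the optimal error decays exponentially, up to a logarithm in the exponent. For general observables and gates, the sign symmetry of the couplings determines the long-time Pareto front.

Several questions remain open. We have not removed the $T^{o(1)}$ gap in (\ref{mainG}) or the factor $\ln T$ in (\ref{mainB}), and we have no rate of convergence to (\ref{mainF}). The constants in the constructions are not optimized, and the pulses of Section \ref{synth} are obtained from a fixed-point argument, so their practicality at short durations is not established. The upper bounds do not cover rapidly fluctuating noise or dissipation. In future work, the quadrature and chirped fields may serve as initial populations for the evolutionary algorithms of \cite{kbc}, with (\ref{lowmean}), (\ref{lowvar}) and (\ref{front}) bounding the improvement that further search can deliver.

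\end{document}
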